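\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\yy}{yy}
\DeclareMathOperator{\wt}{wt}

\title[Excedances and exclusion processes]{Excedances and exclusion processes\\ beyond the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Br\"and\'en, Leander and Visontai described the stationary distribution of the exclusion process on a line, with $\gamma=\delta=0$, by excedances of colored permutations, and asked for explicit models on other graphs. We give such a model for a family of symmetric exclusion processes on the complete graph, with a reservoir at every vertex, which has the line as a limit. The partition function is a deformation of the multivariate Eulerian polynomial. For the parameters of the colored Eulerian polynomials, it describes the excedance set of a uniform permutation when each comparison is subject to noise. On the line we also remove the restriction $\gamma=\delta=0$, for every asymmetry $q$, by taking the colors in the infinite dihedral group.
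\end{abstract}
\maketitle

\section{Introduction}
The \emph{excedance set} of a permutation $\sigma\in\sym_n$ is $\XX(\sigma)=\{i:\sigma(i)>i\}$. Its generating polynomial
$$
\sum_{\sigma\in\sym_n}\prod_{i\in\XX(\sigma)}x_i
$$
is a \emph{multivariate Eulerian polynomial}. Steingr\'imsson \cite{St} extended excedances to the group $\ZZ_r\wr\sym_n$ of $r$-colored permutations, by also counting the fixed points of non-zero color.

Corteel and Williams \cite{CW1} found that a $q$-analog of this polynomial is a partition function of the \emph{asymmetric exclusion process} (ASEP), which has an asymmetry $q$ and four boundary rates $\alpha,\beta,\gamma,\delta$. Br\"and\'en, Leander and Visontai \cite[Theorem~4.3]{BLV} proved that for $\gamma=\delta=0$ the stationary distribution is that of the excedance set of a colored permutation, weighted by its cycles and its \emph{yin-yang pairs}. They ended by asking for explicit combinatorial models on graphs other than lines.

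On the line, staircase tableaux give a formula for all five parameters \cite{CW2,CSSW}, also with two species of particles \cite{CMW}. For $\gamma=\delta=0$ the two-species tableaux are in bijection with assembl\'ees of permutations \cite{MV,CKMN}. Less is known on other graphs. Floreani and Gonz\'alez Casanova \cite{FG} express the stationary distribution of a symmetric process through absorption probabilities of a dual process, and evaluate these for the line.

In this paper we extend the theorem of \cite{BLV} in two directions. The main one concerns the graph. We let particles jump between any two sites $i$ and $j$ at rate $z_iz_j/(z_i-z_j)^2$, enter at $i$ at rate $\lambda z_i$, and leave from $i$ at rate $\lambda/z_i$. The numbers $z_i$ minimize a function which is convex in their logarithms and depends on $\lambda$ and two further parameters $a_0,a_1>0$. As $\lambda\to0$ the process becomes the one on the line with $q=1$, $\alpha=1/a_0$ and $\beta=1/a_1$. For all values of the parameters, every correlation function is a determinant (Theorem~\ref{corr}), and the partition function is a sum over $\sym_n$ which tends to the formula of \cite{BLV} term by term (Theorem~\ref{cycles}). When $N=n-1+a_0+a_1$ is an integer, the partition function is
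\begin{equation}\label{noisy}
\frac1{N!}\sum_{\sigma\in\sym_N}\prod_{i=1}^n\frac{z_ix_i+v_{\sigma(i)}}{z_i+v_{\sigma(i)}}
\end{equation}
for certain positive numbers $v_1,\dots,v_N$ (Theorem~\ref{main}). This covers the classical case $a_0=a_1=1$ and all the colored cases $a_0=1/r$, $a_1=1-1/r$.

The second direction concerns the boundary rates. On the line we keep the statistics of \cite{BLV} and obtain the stationary distribution for all $\alpha,\beta>0$ and $\gamma,\delta,q\ge0$, using permutations colored by the infinite dihedral group (Theorem~\ref{five}). We have not been able to combine the two directions: away from the line our results are for symmetric jump rates only.

Several of our tools come from integrable systems. Spin chains with these couplings are due to Inozemtsev \cite{Ino}, and Frahm and Inozemtsev \cite{FI} placed their sites at the equilibrium of a confining potential. The operator of Section~\ref{seccorr} is modeled on the Yangian generator of Haldane, Ha, Talstra, Bernard and Pasquier \cite{HHTBP}. On the line, Frassek, Giardin\`a and Kurchan \cite{FGK} built the stationary distribution from a non-local operator of this kind. The passage from $z$ to $v$ is a static case of the B\"acklund transformation for Calogero systems \cite{Woj,KP}. We know of no earlier solution of the long-range process with reservoirs.

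\section{Exclusion processes}\label{secEP}
An exclusion process on $[n]=\{1,\dots,n\}$ is a continuous time Markov chain on $\{0,1\}^n$, where $\eta(i)=1$ if site $i$ holds a particle. A particle at $i$ moves to an empty site $j$ at rate $q_{ij}$, an empty site $i$ is filled at rate $b_i$, and an occupied site $i$ is emptied at rate $d_i$. We identify $\eta$ with its set of occupied sites. For an irreducible chain with stationary distribution $\mu$, the \emph{partition function} is
$$
Z=\sum_\eta\mu(\eta)\prod_{i\in\eta}x_i .
$$
In the ASEP the only non-zero rates are $q_{i,i+1}=1$, $q_{i+1,i}=q$, $b_1=\alpha$, $d_1=\gamma$, $d_n=\beta$ and $b_n=\delta$.

Until Section~\ref{secaff} we fix $n\geq2$ and $a_0,a_1,\lambda>0$, and write
$$
\theta=a_0+a_1,\qquad N=n-1+\theta .
$$
To a vector $z$ with $z_1>\dots>z_n>0$ we attach the rates
\begin{equation}\label{rates}
q_{ij}=\frac{z_iz_j}{(z_i-z_j)^2},\qquad b_i=\lambda z_i,\qquad d_i=\frac{\lambda}{z_i}.
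\end{equation}
We call $z$ \emph{balanced} if the numbers
\begin{equation}\label{bal}
\epsilon_i=\sum_{j\ne i}q_{ij}\frac{z_i+z_j}{z_i-z_j}-b_i(b_i+a_0)+d_i(d_i+a_1)
\end{equation}
all vanish. This condition plays the role that the equality of the jump rates plays on the line.

\begin{proposition}\label{limit}
There is exactly one balanced vector $z$. As $\lambda\to0$, all its rates and all ratios $z_{i+1}/z_i$ tend to zero. Divided by $q_{12}$, the rates tend to those of the ASEP with $q=1$, $\alpha=1/a_0$, $\beta=1/a_1$ and $\gamma=\delta=0$.
\end{proposition}

\begin{proof}
We have $\epsilon_i=-z_i\,\partial U/\partial z_i$, where
$$
U=\sum_{i<j}q_{ij}+\sum_i\left(\tfrac12b_i^2+a_0b_i+\tfrac12d_i^2+a_1d_i\right).
$$
Since $q_{ij}=\sum_{m\ge1}m(z_j/z_i)^m$ for $i<j$, the function $U$ is strictly convex in the variables $\log z_i$. It tends to infinity when two coordinates meet, and when one tends to $0$ or $\infty$. Hence it has a unique critical point, its minimum.

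The choice $z_i=\lambda^{i/(n+1)}$ shows that $\min U\to0$ as $\lambda\to0$. So the rates of the balanced vector tend to zero, and therefore $z_{i+1}/z_i\to0$. Let $M$ be the largest number in the list
$$
a_0b_1,\ q_{12},\ q_{23},\ \dots,\ q_{n-1,n},\ a_1d_n .
$$
The rates $q_{ij}$ with $|i-j|>1$, $b_i$ with $i>1$, and $d_i$ with $i<n$ are $o(M)$. The equations $\epsilon_i=0$ now say that consecutive numbers in the list differ by $o(M)$.
\end{proof}

\section{Correlation functions}\label{seccorr}
Put $u_i=x_i-1$ and $u^S=\prod_{i\in S}u_i$, so that $Z=\sum_S\mu(\eta\supseteq S)\,u^S$. We use the following operators on the span of the $u^S$.
\begin{itemize}
\item $f_i$ sends $u^S$ to $u_iu^S$ if $i\notin S$, and to $0$ otherwise.
\item $e_i$ fixes $u^S$ if $i\in S$, and sends it to $0$ otherwise.
\item $\tau_{ij}$ interchanges $u_i$ and $u_j$.
\end{itemize}
Let $h_i=1-2e_i$, let $K=\sum_ie_i$ be the degree operator, and set
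$$
H=\sum_{i<j}q_{ij}(\tau_{ij}-1)-\sum_i(b_i+d_i)e_i,\qquad B=\sum_ib_if_i .
$$
As the jump rates are symmetric, the jumps amount to exchanging the contents of $i$ and $j$ at rate $q_{ij}$. Applying the generator of the chain to the functions $\prod_{i\in S}\eta(i)$, we find that the homogeneous components of $Z$ in the variables $u_i$ satisfy
\begin{equation}\label{stat}
Z_0=1,\qquad HZ_k+BZ_{k-1}=0\quad(1\le k\le n).
\end{equation}
These equations determine $Z$, because $H$ is negative definite in each positive degree.

For $i\ne j$ let $A_{ij}=z_i/(z_i-z_j)$, so that $A_{ij}+A_{ji}=1$ and $A_{ij}A_{ji}=-q_{ij}$. Define
\begin{equation}\label{phi}
\chi_i=a_1+d_i-b_i,\qquad \phi_i=\chi_i+\sum_{j\ne i}A_{ij},\qquad
R=\sum_if_i\Big(\chi_i+\sum_{j\ne i}A_{ij}h_j\Big).
\end{equation}

\begin{lemma}\label{comm}
For every $z$, balanced or not,
$$
[R,B]=0\qquad\text{and}\qquad[H,R]=-B(N-2K)-\sum_i\epsilon_if_i .
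$$
\end{lemma}

\begin{proof}
Since $[h_j,f_j]=-2f_j$, we have $[R,B]=-2\sum_{i\ne j}A_{ij}b_jf_if_j$. This vanishes because $A_{ij}b_j$ is antisymmetric in $i$ and $j$.

Let $Y_{ij}=f_ih_j-f_jh_i$. Evaluating on $1,u_i,u_j,u_iu_j$ gives $Y_{ij}=(f_i-f_j)\tau_{ij}$, and hence
\begin{equation}\label{two}
[\tau_{ij},f_i]=-Y_{ij},\qquad[\tau_{ij},f_ih_j]=f_j-f_i .
\end{equation}
We first show that the terms of $[H,R]$ involving three sites cancel. For distinct $i,j,l$, the commutator of $q_{ij}\tau_{ij}$ with $(A_{il}f_i+A_{jl}f_j)h_l+f_l(A_{li}h_i+A_{lj}h_j)$ is
$$
q_{ij}(A_{il}-A_{jl})[\tau_{ij},Y_{il}]
=\frac{z_iz_jz_l\big((f_j-f_l)\tau_{ij}\tau_{il}-(f_i-f_l)\tau_{il}\tau_{ij}\big)}{(z_i-z_j)(z_j-z_l)(z_l-z_i)} .
$$
A cyclic shift of $(i,j,l)$ changes neither the scalar factor nor the $3$-cycles $\tau_{ij}\tau_{il}$ and $\tau_{il}\tau_{ij}$. So the sum over the three shifts is zero.

By \eqref{two} and $[e_i,f_i]=f_i$, what remains is $[H,R]=-\sum_if_i\big(g_i+\sum_{j\neq i}g_{ij}h_j\big)$, where
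\begin{align*}
g_i&=\sum_{j\ne i}q_{ij}(A_{ij}-A_{ji})+(b_i+d_i)\chi_i=\epsilon_i+\theta b_i,\\
g_{ij}&=q_{ij}(\chi_i-\chi_j)+(b_i+d_i)A_{ij}=\lambda\,\frac{-(z_iz_j+1)+(z_i^2+1)}{z_i-z_j}=b_i .
\end{align*}
Finally $f_i\sum_{j\ne i}h_j=f_i(n-1-2K)$, since $f_ie_i=0$.
\end{proof}

The coefficient of $u^S$ in $R^{|S|}1/|S|!$ is $D_S(\phi)$, where the polynomials $D_S(y_1,\dots,y_n)$ are defined by $D_\emptyset=1$ and
\begin{equation}\label{rec}
|S|\,D_S(y)=\sum_{i\in S}\Big(y_i-2\sum_{j\in S\setminus i}A_{ij}\Big)D_{S\setminus i}(y).
\end{equation}
The next lemma evaluates $D_S$ in two ways. The equality of the two expressions is known from Gaudin models, and the residue argument below follows Faribault and Schuricht \cite{FS}. Write $\rho_i(v)=z_i/(z_i+v)$.

\begin{lemma}\label{perdet}
\begin{itemize}
\item[(a)] If $v_1,\dots,v_m>0$ and $y_i=\sum_l\rho_i(v_l)$ for all $i$, then
$$
D_S(y)=\sum_{g}\prod_{i\in S}\rho_i(v_{g(i)}),
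$$
where $g$ runs over the injections from $S$ to $[m]$.
\item[(b)] For all $y$, $D_S(y)$ is the determinant of the $S\times S$ matrix with diagonal entries $y_i-\sum_{j\in S\setminus i}A_{ij}$ and off-diagonal entries $A_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_S$ be the sum in (a). Let $C_{ij}$ be the same sum over the maps with $g(i)=g(j)$ and no other coincidence. Then $y_iP_{S\setminus i}=P_S+\sum_{j\in S\setminus i}C_{ij}$. The partial fraction identity
\begin{equation}\label{pf}
\rho_i(v)\rho_j(v)=A_{ij}\rho_j(v)+A_{ji}\rho_i(v)
\end{equation}
gives $C_{ij}=A_{ij}P_{S\setminus i}+A_{ji}P_{S\setminus j}$. Summing over $i\in S$ shows that $P_S$ satisfies \eqref{rec}, which proves (a).

By (a), for $v>0$,
$$
D_S(y+\rho(v))=D_S(y)+\sum_{i\in S}\rho_i(v)D_{S\setminus i}(y)
$$
whenever $y$ is a finite sum of vectors $\rho(v_l)=(\rho_i(v_l))_{i=1}^n$. These vectors span $\RR^n$, so their sums are Zariski dense, and the identity holds for all $y$ and $v$. By \eqref{rec}, $D_S$ has degree at most one in each variable. Comparing residues at $v=-z_i$ therefore gives
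$$
\frac{\partial D_S}{\partial y_i}(y)=D_{S\setminus i}\big((y_j-A_{ji})_{j\neq i}\big),\qquad i\in S.
$$
The determinants satisfy the same relation. For $S\ne\emptyset$ both sides of (b) vanish at $y=0$: the left by (a) with $m=0$, and the right because its rows sum to zero. Induction on $|S|$ proves (b).
\end{proof}

Write $(N)_k=N(N-1)\cdots(N-k+1)$, which is positive for $k\le n$.

\begin{theorem}\label{corr}
Let $z$ be balanced. The stationary distribution of the process \eqref{rates} satisfies
$$
\mu(\eta\supseteq S)=\frac{D_S(\phi)}{(N)_{|S|}}=\frac{\det L^S}{(N)_{|S|}}\qquad\text{for all }S\subseteq[n],
$$
where $L^S$ is the $S\times S$ matrix with $L^S_{ii}=\chi_i+\sum_{l\notin S}A_{il}$, and $L^S_{ij}=A_{ij}$ for $i\ne j$.
\end{theorem}

\begin{proof}
Since $H1=0$, Lemma~\ref{comm} gives
$$
HR^k1=-\sum_{m=0}^{k-1}(N-2m)\,BR^{k-1}1=-k(N-k+1)\,BR^{k-1}1 .
$$
Hence $Z_k=R^k1/(k!\,(N)_k)$ solves \eqref{stat}. The second equality is Lemma~\ref{perdet}(b).
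\end{proof}

\section{Weighted excedances and colored permutations}
Give an arrow $i\mapsto j$ of a permutation, with $i\neq j$, the weight
$$
E_{ij}=\frac{x_iz_i-z_j}{z_i-z_j}=1+A_{ij}u_i .
$$
In the limit of Proposition~\ref{limit} this is $x_i$ if $i<j$, and $1$ otherwise. The weight of a cycle $C$ of $\sigma\in\sym_n$ is
$$
W(C)=\begin{cases}
a_0+a_1x_i+(d_i-b_i)(x_i-1)&\text{if }C=(i),\\
\theta E_{ij}E_{ji}+(\theta+1)q_{ij}(x_i-1)(x_j-1)&\text{if }C=(i\,j),\\
\theta\prod_{i\in C}E_{i\sigma(i)}&\text{if }|C|\ge3 .
\end{cases}
$$

\begin{theorem}\label{cycles}
For all $a_0,a_1,\lambda>0$, the partition function of the process \eqref{rates} with balanced $z$ is
$$
Z=\frac1{\theta(\theta+1)\cdots(\theta+n-1)}\sum_{\sigma\in\sym_n}\ \prod_{C\text{ a cycle of }\sigma}W(C).
$$
\end{theorem}

\begin{proof}
Consider products of the $A_{ij}$ along paths and cycles. Inserting a new letter $m$ into the arrow $i\mapsto j$ multiplies such a product by $A_{im}A_{mj}/A_{ij}=A_{mj}-A_{mi}$. Summed over all positions for $m$, these factors telescope. In a cycle of length at least two they give $0$. In a path ending at $l$, where $m$ may also be put first, they give $A_{ml}$. We conclude:
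\begin{itemize}
\item[(i)] the products along all cycles on a given set of size at least three sum to zero;
\item[(ii)] the products along all paths that visit exactly the set $T$ and then end at $l$ sum to $\prod_{i\in T}A_{il}$.
\end{itemize}

Let $|S|=k$, and extract the coefficient of $u^S$ from $\sum_\sigma\prod_CW(C)$. Among the cycles contained in $S$, a fixed point contributes $\chi_i$, a transposition contributes $\theta A_{ij}A_{ji}+(\theta+1)q_{ij}=q_{ij}$, and the longer ones cancel by (i).

Any other cycle contributes $\theta\prod_{i\in C\cap S}A_{i\sigma(i)}$. These cycles arise from a permutation of $[n]\setminus S$ by placing a possibly empty path of letters of $S$ before each $l\notin S$. The permutations of $[n]\setminus S$ have total weight $\theta(\theta+1)\cdots(\theta+n-k-1)$. By (ii), each inserted letter $i$ contributes $\sum_{l\notin S}A_{il}$. After normalization the coefficient is therefore
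$$
\frac1{(N)_k}\sum_{M}\ \prod_{\{i,j\}\in M}q_{ij}\prod_{i\in S\text{ unmatched}}L^S_{ii},
$$
where $M$ runs over the partial matchings of $S$. By (i) and $q_{ij}=-A_{ij}A_{ji}$, this sum is the expansion of $\det L^S$. Now apply Theorem~\ref{corr}.
\end{proof}

\begin{remark}
By Proposition~\ref{limit}, as $\lambda\to0$ the weight of a fixed point tends to $a_0+a_1x_i$, and that of a longer cycle to $\theta\prod_{i\in C\cap\XX(\sigma)}x_i$. In the model of \cite{BLV} with $q=1$, a cycle of an $r$-colored permutation has weight $ra_0$ if its largest letter has color zero, and $ra_1/(r-1)$ otherwise. Summing over the colors gives $r^{|C|}$ times the limit just found.
\end{remark}

The weights $W(C)$ may have negative coefficients. When $\theta$ is an integer, so that $N\ge n$ is one too, there is a model without signs. For $z_1>\dots>z_n>0$ and $v_1>\dots>v_N>0$ define
$$
\Phi(z,v)=\frac{\prod_{i<j}(z_i-z_j)\prod_{l<m}(v_l-v_m)}{\prod_{i,l}(z_i+v_l)}
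\prod_iz_i^{a_1}e^{-\lambda(z_i+1/z_i)}\prod_lv_l^{1-a_1}e^{-\lambda(v_l+1/v_l)} .
$$
This function is positive, and tends to zero at the boundary of its domain and at infinity. So it has a critical point, namely a maximum.

\begin{theorem}\label{main}
Suppose that $a_0+a_1$ is an integer, and let $(z,v)$ be a critical point of $\Phi$. Then $z$ is the balanced vector, and the partition function of the process \eqref{rates} is \eqref{noisy}. In other words, to sample the stationary distribution, choose $\sigma\in\sym_N$ uniformly, and then occupy each site $i\in[n]$ independently with probability $z_i/(z_i+v_{\sigma(i)})$.
\end{theorem}

\begin{proof}
Write $\rho_{il}=\rho_i(v_l)$, and let $\phi_i$ be as in \eqref{phi}. The equations for a critical point are
\begin{gather}
\phi_i=\sum_l\rho_{il},\label{cz}\\
\sum_{m\ne l}\frac{v_l}{v_l-v_m}-\sum_j(1-\rho_{jl})+1-a_1+\lambda\Big(\frac1{v_l}-v_l\Big)=0.\label{cv}
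\end{gather}
Fix $i$, and put $\omega_l=\rho_{il}(1-\rho_{il})$ and $\Omega=\sum_l\omega_l$. We have
\begin{align*}
\omega_l\frac{v_l}{v_l-v_m}+\omega_m\frac{v_m}{v_m-v_l}&=\omega_l\rho_{im}+\omega_m\rho_{il},\\
\omega_l\,\lambda\Big(\frac1{v_l}-v_l\Big)&=d_i(\rho_{il}-\omega_l)-b_i(1-\rho_{il}-\omega_l),\\
\omega_l(1-\rho_{jl})&=A_{ij}\omega_l+q_{ij}(\rho_{jl}-\rho_{il})\qquad(j\ne i).
\end{align*}
The first two identities follow from $v_l=z_i(1-\rho_{il})/\rho_{il}$, and the third by applying $z_i\,\partial/\partial z_i$ to \eqref{pf}.

Multiply \eqref{cv} by $\omega_l$ and sum over $l$. By the first identity and \eqref{cz}, the sum over $m$, the term $j=i$ and the constant $1$ together give $\Omega\phi_i$. The other two identities then yield
$$
\Omega\Big(\phi_i-\sum_{j\ne i}A_{ij}-a_1-d_i+b_i\Big)=\sum_{j\ne i}q_{ij}(\phi_j-\phi_i)+b_i(N-\phi_i)-d_i\phi_i .
$$
The left side is zero by \eqref{phi}. The right side is the coefficient of $u_i$ in $HR1+NB1$, which is $-\epsilon_i$ by Lemma~\ref{comm}. Hence $z$ is balanced.

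By Theorem~\ref{corr}, \eqref{cz} and Lemma~\ref{perdet}(a), $\mu(\eta\supseteq S)$ is the average of $\prod_{i\in S}\rho_{i\sigma(i)}$ over $\sigma\in\sym_N$. This is the coefficient of $u^S$ in \eqref{noisy}.
\end{proof}

For example, take $n=3$, $a_0=a_1=1/2$ and $\lambda=56/45$. Then $z=v=(2,1,1/2)$ is a critical point. After multiplication by $45/2$ the rates are $q_{12}=q_{23}=45$, $q_{13}=10$ and $(b_1,b_2,b_3)=(d_3,d_2,d_1)=(56,28,14)$. The theorem gives $\mu(111)=121/1200$.

\begin{remark}
Let $a_0=1/r$ and $a_1=1-1/r$ with $r\geq2$, so that $N=n$. Consider a limit point of the matrix $(\rho_{il})$ as $\lambda\to0$. Each column has at most one entry in $(0,1)$, since $z_{i+1}/z_i\to0$. Row $i$ is weakly increasing and has sum $n-i+a_1$ by \eqref{cz}, so it has at least one such entry. Hence each row has exactly one. It follows that $\rho_{il}$ tends to $1$, $1-1/r$ or $0$ according as $l>i$, $l=i$ or $l<i$. The sampling rule thus becomes the excedance set of a uniform $r$-colored permutation.
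\end{remark}

\begin{remark}
As usual for symmetric processes (see \cite{FG}), two more parameters come for free. Let $\kappa,\kappa'\in[0,1]$, and replace $b_i$ and $d_i$ by $\kappa b_i+\kappa'd_i$ and $(1-\kappa)b_i+(1-\kappa')d_i$. In the original chain, site $i$ is overwritten by a $1$ at rate $b_i$ and by a $0$ at rate $d_i$. Attach to each symbol, when it is written, an independent coin with mean $\kappa$ or $\kappa'$ respectively. The coins form the new chain. So its stationary distribution is obtained by sampling $\eta$ as above and then tossing these coins.
\end{remark}

\section{Alternative trees and affine permutations}\label{secaff}
We return to the line, with $\alpha,\beta>0$ and $\gamma,\delta,q\ge0$. Put
$$
a_0=1/\alpha,\qquad a_1=1/\beta,\qquad s_0=\gamma/\alpha,\qquad s_1=\delta/\beta .
$$
Let $G$ be the infinite dihedral group generated by $i\mapsto1-i$ and $i\mapsto2n+1-i$. It acts freely on $\ZZ$, and each orbit meets $[n]$ once. The fixed points of its reflections are the \emph{left walls} $\frac12+2n\ZZ$ and the \emph{right walls} $n+\frac12+2n\ZZ$. The permutations of $\ZZ$ that commute with $G$ form the wreath product $G\wr\sym_n$, which is the affine Weyl group of type $C$. Let $\EE_n$ consist of those in which every cycle is a finite set symmetric about a wall.

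For $\pi\in\EE_n$ let $\XX(\pi)=\{i\in[n]:\pi(i)>i\}$, and define \emph{parents} as in \cite{BLV}. If $\pi(i)>i$, then $p(i)$ is the largest term of $\pi(i),\pi^2(i),\dots$ before the first term that is at most $i$. If $\pi(i)<i$, it is the smallest term before the first one that is at least $i$. A pair $i<j$ is \emph{yin-yang} if $p(j)<i<j<p(i)$.

All of the following are counted up to the action of $G$. Let $c_0$ and $c_1$ be the numbers of cycles centered at a left and at a right wall. Let $\yy_0$ and $\yy_1$ be the numbers of yin-yang pairs centered at a left and at a right wall, and let $\yy$ be the number of other yin-yang pairs. Set
$$
\wt(\pi)=a_0^{c_0}a_1^{c_1}s_0^{\yy_0}s_1^{\yy_1}q^{\yy}.
$$

An \emph{alternative tree} \cite{Nad} on a finite set $S\subset\ZZ$, rooted at $\min S$, is a tree in which a vertex larger than its parent is larger than all its descendants, and a vertex smaller than its parent is smaller than all its descendants. We use the following result from \cite[Section~3 and Proposition~3.1]{BLV}: for $|S|\geq2$, the rule for $p$, applied to $S\setminus\{\min S\}$, is a bijection from the cycles on $S$ to these trees. Note that the rule also gives $p(\min S)=\max S$ and $p(\max S)=\min S$.

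\begin{lemma}\label{bij}
The map $\pi\mapsto p$ is a bijection from $\EE_n$ to the set of maps $p:\ZZ\to\ZZ$ that commute with $G$ and satisfy, for each $i$, one of the conditions
\begin{itemize}
\item[(a)] $i$ lies strictly between $p(i)$ and $p(p(i))$;
\item[(b)] $p(i)$ is the mirror image of $i$ in a wall.
\end{itemize}
Case (b) occurs exactly for the two extreme letters of each cycle.
\end{lemma}

\begin{proof}
The rule for $p$ is invariant under translations and reflections, so $p$ commutes with $G$. The extreme letters of a cycle satisfy (b). Let $i$ be another letter and $j=p(i)$. If $j$ is the root, (a) is clear. Otherwise each of $j$ and $p(j)$ is extreme in its own subtree, which forces (a).

Conversely, let $p$ be given. The intervals with endpoints $i$ and $p(i)$ have bounded length. Along $i,p(i),p^2(i),\dots$ they increase strictly until (b) holds, and then $p$ interchanges two mirror images. So each component of the graph of $p$ is finite, has such a pair as its extremes, and is symmetric about their wall. Root it at its minimum. The descendants of any other vertex $j$ lie between $j$ and $p(j)$, so the component is an alternative tree and comes from a unique cycle. By uniqueness, the permutation formed by these cycles commutes with $G$.
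\end{proof}

We now describe these maps dynamically. Given $\eta\in\{0,1\}^n$, start a marker at each $i\in[n]$. It moves with unit speed, to the right if $\eta(i)=1$ and to the left otherwise. Extend this to $\ZZ$ by the action of $G$. A right-mover $i$ and a left-mover $j>i$ meet at time $(j-i)/2$ at the point $(i+j)/2$. This point is a wall exactly when $i$ and $j$ lie in the same orbit.

An \emph{event} is a $G$-orbit of meetings. Number the events $1,2,\dots$ by time, breaking ties by the distance to the nearest left wall. The motion has period $2n$. In one period, any two orbits of markers meet in two events, and each orbit has one event at a wall of each kind. So the sequence of events has period $n(n+1)$.

A \emph{run} goes through the events in order and makes a choice whenever the markers involved are still present. A marker is always removed together with its orbit.
\begin{itemize}
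\item Away from the walls, either both markers continue, with weight $q$, or one of the two is removed, with weight $1$.
\item At a left wall, either the orbit continues, with weight $s_0$, or it is removed, with weight $a_0$.
\item At a right wall the choices are the same, with weights $s_1$ and $a_1$.
\end{itemize}
We require that all markers are eventually removed, and let $p(i)$ be the marker that $i$ meets at its removal.

Condition (a) says that $p(i)$ moves towards $i$ and is removed later than $i$. Hence, by Lemma~\ref{bij}, the runs are in bijection with the $\pi\in\EE_n$ such that $\XX(\pi)=\eta$. The meetings at which both markers continue are the yin-yang pairs, and the removals at walls correspond to the cycles. So the run of $\pi$ has weight $\wt(\pi)$.

Let $t_1<\dots<t_n$ be the numbers of the events at which removals occur, and let $t_0=0$. Call $\pi$ \emph{reduced} if $t_k-t_{k-1}\le n(n+1)$ for all $k$. There are finitely many reduced permutations.

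\begin{theorem}\label{five}
For all $\alpha,\beta>0$ and $\gamma,\delta,q\ge0$, the partition function of the ASEP on $n$ sites is proportional to
$$
\sum_{\pi\in\EE_n\ \mathrm{reduced}}\wt(\pi)\prod_{i\in\XX(\pi)}x_i .
$$
If $\gamma\delta q^k<\alpha\beta$ for $0\le k<n$, the same holds with the sum taken over all of $\EE_n$.
\end{theorem}

\begin{proof}
We work in the ring $\ZZ[a_0,a_1,q][[s_0,s_1]]$. For binary words $w,w'$, the relations of the Matrix Ansatz \cite{DEHP} are
\begin{equation}\label{ansatz}
\begin{gathered}
\langle w10w'\rangle=q\langle w01w'\rangle+\langle w1w'\rangle+\langle w0w'\rangle,\\
\langle0w\rangle=s_0\langle1w\rangle+a_0\langle w\rangle,\qquad
\langle w1\rangle=s_1\langle w0\rangle+a_1\langle w\rangle .
\end{gathered}
\end{equation}
They have a solution with value $1$ on the empty word. This follows from \cite{CW2}, and also from the following diamond argument. Read the relations as rewriting rules, modulo a power of the ideal $(s_0,s_1)$. Some rule applies to every non-empty word. Each term produced is shorter, or has the same length and higher degree in $s_0,s_1$, or has the same length and degree and fewer inversions. So rewriting terminates. Two rules that apply to the same word act on disjoint letters and commute. By induction along the rewriting, the result is independent of the order of the steps, and it defines the solution.

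During a run, read from left to right the directions of the markers present between $\frac12$ and $n+\frac12$. The resulting word starts as $\eta$, and the choices at an event are the terms of one of the rules \eqref{ansatz}. After $m$ periods, each term with a marker left is divisible by $(s_0s_1)^m$. Hence
$$
\langle\eta\rangle=\sum_{\pi\in\EE_n,\ \XX(\pi)=\eta}\wt(\pi).
$$
Every run arises from a unique reduced one by inserting whole periods without removals. A period inserted while $k$ orbits are present has weight $(s_0s_1)^kq^{k(k-1)}$. So the sum $F(\eta)$ over the reduced permutations with excedance set $\eta$ is
\begin{equation}\label{red}
F(\eta)=\langle\eta\rangle\prod_{k=1}^n\Big(1-(s_0s_1q^{k-1})^k\Big).
\end{equation}

We finish with the telescoping argument of \cite{DEHP}. Let $J_i$ be $2\eta(i)-1$ times the bracket of the word $\eta$ with its $i$th letter deleted. For the weights $\langle\cdot\rangle$, the net flow into $\eta$ is, by \eqref{ansatz}, $J_1$ at the left end, $J_{i+1}-J_i$ across the bond $(i,i+1)$, and $-J_n$ at the right end. These add up to zero. By \eqref{red} the polynomials $F(\eta)$ satisfy the same linear equations, and we may substitute the given parameters in them. The values are nonnegative, and $F(0\cdots0)\ge a_0^n>0$. So they are proportional to the stationary distribution. The last assertion follows by summing the geometric series behind \eqref{red}.
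\end{proof}

For $n=1$ the permutations with $\pi(1)=2,4,6,\dots$ have weights $a_1,\ a_0s_1,\ a_1s_0s_1,\dots$. Their sum is $(\alpha+\delta)/(\alpha\beta-\gamma\delta)$.

When $\gamma=\delta=0$, no marker passes a wall in a run of non-zero weight. Renaming the walls $\frac12$ and $n+\frac12$ as vertices $0$ and $n+1$ then turns $p$ into an alternative tree on $\{0,\dots,n+1\}$ with the same yin-yang pairs. Thus Theorem~\ref{five} contains the tree formula of \cite{BLV}, from which their Theorem~4.3 follows by coloring the vertices.

\section{Stability and negative dependence}
A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. By \cite[Corollary~5.2]{BLV}, which rests on \cite{BBL,Wa}, every irreducible exclusion process with symmetric jump rates has a stable partition function. By \cite{BBL}, such a distribution is \emph{negatively associated}: increasing functions of disjoint sets of sites have nonpositive covariance. We obtain a deformation of \cite[Corollary~5.3]{BLV}.

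\begin{corollary}
For balanced $z$ the polynomial of Theorem~\ref{cycles} is stable, and $\mu$ is negatively associated. Site $i$ is occupied with probability $m_i=\phi_i/N$, and for $i\ne j$,
$$
\operatorname{Cov}(\eta(i),\eta(j))=\frac1{N-1}\left(m_im_j-\frac{z_im_j-z_jm_i}{z_i-z_j}\right)\le0 .
$$
\end{corollary}

\begin{proof}
The formulas are the cases $|S|=1$ and $|S|=2$ of Theorem~\ref{corr}. The rest follows from the results just quoted.
\end{proof}

Two problems remain open.

\begin{question}
Is there a model without signs for the process \eqref{rates} when $a_0+a_1$ is not an integer?
\end{question}

\begin{question}
Is there an asymmetric process with long jumps whose partition function specializes both to Theorem~\ref{cycles} and to Theorem~\ref{five}?
\end{question}

\end{document}
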